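\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sX}{\mathscr{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Shafarevich fibers in families]{Degrees of Shafarevich Fibers and\\
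Deformations of Big Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Oliveira, Katzarkov and Ramachandran predicted that bigness of the
fundamental group is an open condition in smooth projective families. Deng,
Mese and Wang confirmed this when the central fiber carries a big complex local
system, and showed that the $\Gamma$-dimension is lower semicontinuous in the
linear case. We give a short proof of both theorems.

Instead of deforming harmonic maps, we bound the degree of the fibers of
suitable Shafarevich maps and let these fibers specialize. The bound comes from
pluricanonical forms for the semisimple part of the monodromy, and from Albanese
maps for the solvable part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shafarevich asked whether the universal cover of a complex projective manifold
$X$ is always holomorphically convex. When it is, a single morphism contracts
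all subvarieties whose fundamental group has finite image in $\pi_1(X)$. Campana
\cite{Cam94} and Koll\'ar \cite{Kol93} constructed a rational substitute for this
morphism on every $X$. Holomorphic convexity itself holds when $\pi_1(X)$ is
\emph{linear}, meaning that it has a finite-dimensional complex representation
with finite kernel \cite{Eys04,EKPR12}. A counterexample to the general statement
was recently announced in \cite{Ope26}.

This paper concerns the behavior of the Campana--Koll\'ar map in families, a
problem raised in \cite[\S 18.4]{Kol95}.

\subsection{Big fundamental groups in families}
A homomorphism $\varrho$ from $\pi_1(X)$ to a group is \emph{big} if the image
under $\varrho$ of $\pi_1(Z)$ is infinite for every irreducible subvariety $Z$ of
positive dimension through a very general point. The fundamental group is called
big if its identity map is. The following conjecture goes back to de Oliveira,
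Katzarkov and Ramachandran.

\begin{conjecture}[\cite{dOKR02}]\label{conj}
In a smooth projective family $f:\sX\to\bD$ over the unit disk, bigness of
$\pi_1(X_0)$ implies bigness of $\pi_1(X_t)$ for all $t$ near $0$.
\end{conjecture}

Claudon \cite{Cla10} settled the case of surfaces and, conditionally, that of
threefolds. In arbitrary dimension, the following is the main theorem of Deng,
Mese and Wang \cite[Theorem A]{DMW24}. Our purpose is to give it a simpler proof.

\begin{thmx}[=Theorem \ref{thm:linear}(ii)]\label{A}
Let $f:\sX\to\bD$ be a smooth projective family. If $X_0$ carries a big
representation $\varrho:\pi_1(X_0)\to\GL_N(\bC)$, then $X_t$ has big fundamental
group for all $t$ near $0$. Thus Conjecture \ref{conj} is true for linear
fundamental groups.
\end{thmx}

\subsection{$\Gamma$-dimension in families}
By a \emph{fibration} we mean a rational map $s:X\dashrightarrow Y$ of projective
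manifolds that restricts to a smooth proper morphism $X^\circ\to Y^\circ$, with
connected fibers, between dense Zariski open subsets.

\begin{thm}[\cite{Cam94,Kol93}]\label{thm:CK}
For every projective manifold $X$ and every normal subgroup
$K\triangleleft\pi_1(X)$, there is a fibration on $X$ with the following
property. If $x\in X$ is very general, an irreducible subvariety $Z\ni x$ lies in
the fiber through $x$ exactly when the fundamental group of its normalization has
finite image in $\pi_1(X)/K$.
\end{thm}

\begin{dfn}
This fibration is the \emph{$\Gamma$-reduction}, or \emph{Shafarevich map}, of
$(X,K)$. The dimension of its base is the \emph{$\Gamma$-dimension}
$\gamma d(X,K)$. We put $\gamma d(X):=\gamma d(X,\{1\})$.
\end{dfn}

Since the general fibers are smooth, $\varrho$ is big if and only if
$\gamma d(X,\ker\varrho)=\dim X$. Campana and Claudon expect $\gamma d(X_t)$ to
be independent of $t$ \cite[Conjecture 2]{Cla10}. The next statement contains
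Theorem \ref{A} and both parts of the semicontinuity theorem
\cite[Theorem C]{DMW24}.

\begin{thmx}[=Theorems \ref{thm:reductive} and \ref{thm:linear}]\label{B}
Let $f:\sX\to\bD$ be a smooth projective family, and put $\pi:=\pi_1(\sX)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H$ is the common kernel of the reductive representations
$\pi\to\GL_N(\bC)$, then $t\mapsto\gamma d(X_t,H)$ is lower semicontinuous.
\item For every representation $\varrho:\pi\to\GL_N(\bC)$, one has
$\gamma d(X_t)\ge\gamma d(X_0,\ker\varrho)$ for all $t$ near $0$. In particular,
$t\mapsto\gamma d(X_t)$ is lower semicontinuous when $\pi$ is linear.
\end{enumerate}
\end{thmx}

Part (i) is the input for the hyperbolicity applications in \cite[\S 6]{DMW24}.
We do not discuss the separate result \cite[Theorem B]{DMW24} on K\"ahler
families.

\subsection{Strategy and earlier work}
The proof in \cite{DMW24}, surveyed in \cite{Den26}, is the only earlier one that
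we know. It develops a regularity theory for families of harmonic maps into
buildings and symmetric spaces. It then combines that theory with the currents
and the variations of mixed Hodge structure constructed in the proofs of
\cite{Eys04,EKPR12}.

We argue instead that fibers of Shafarevich maps specialize to $X_0$ as soon as
their degree is bounded. For semisimple monodromy the base is of general type, so
the fibers are cut out by pluricanonical forms, and B\'ezout's inequality bounds
their degree. The monodromy that remains on these fibers is solvable. We remove
it by at most $\dim X_0$ successive Albanese maps, whose fibers have degrees
controlled by topology.

Besides Theorem \ref{thm:CK} and standard tools, we quote three results: Zuo's
general type theorem, the uniform birationality of pluricanonical maps, and
Deligne's semisimplicity theorem (Theorems \ref{thm:Zuo}, \ref{thm:pluri} and
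\ref{thm:Deligne}). Each is applied to one $X_t$ at a time. Harmonic maps occur
only inside the published proof of the first. We use no result of \cite{DMW24} or
\cite{EKPR12}.

Several ideas are borrowed. That a volume bound would give openness was observed
in \cite{dOKR02} for varieties with Stein universal cover, and Lemma
\ref{lem:limit} is a variant of their estimate. Cycle spaces and boundedness also
appear in Claudon's study of threefolds \cite{Cla10}. Bounding maps to varieties
of general type by pulling back pluricanonical forms is Maehara's method
\cite{Mae83}. Treating the radical by Albanese maps of the fibers is classical;
see \cite{Kat97} and \cite[\S 2]{CCE15}. Finally, Proposition \ref{prop:Hodge} is
also proved by Jiang and Li \cite[Proposition 4.1 and Lemma 5.1]{JL26}, for a
different purpose and by means of Saito's decomposition theorem. We give a direct
proof.

\subsection{Notation and conventions}\label{sec:notation}
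\begin{enumerate}[label=(\alph*)]
\item Manifolds are connected. We write $X_t:=f^{-1}(t)$ and $n:=\dim X_t$, and
identify each $\pi_1(X_t)$ with $\pi:=\pi_1(\sX)$.
\item It suffices to prove semicontinuity at $t=0$. After shrinking and rescaling
the disk, we assume that $\sX\subset\bP^M\times\bD$. Degrees are taken with
respect to the hyperplane class $h$. \emph{Bounded} means bounded uniformly for
$|t|\le 1/2$.
\item A \emph{general fiber} $F$ of a fibration is a fiber of
$X^\circ\to Y^\circ$, where we are free to shrink $Y^\circ$. We put
\[
\Delta(F):=\mathrm{Im}[\pi_1(F)\to\pi_1(X)].
\]
This finitely generated subgroup is normal, because $\pi_1(X^\circ)\to\pi_1(X)$
is onto. Like $\dim F$ and $\deg F$, it is the same for all general fibers.
\item\label{item:facts} We use the following consequences of Theorem
\ref{thm:CK}. If $K'\subset K$, the fiber for $K'$ through a very general point
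lies in the fiber for $K$, so $\gamma d(X,K')\ge\gamma d(X,K)$. The number
$\dim X-\gamma d(X,K)$ is the largest dimension of an irreducible compact
analytic subset through a very general point of the cover $\widetilde X/K$.
Finally, $\gamma d(X',K\cap\pi_1(X'))=\gamma d(X,K)$ for a finite \'etale cover
$X'\to X$, and $\gamma d(X,K)=\gamma d(X)$ if $K$ is finite.
\end{enumerate}

\section{Fibrations of bounded degree in families}

In this section we explain how a degree bound is used, and we establish such
bounds in two situations.

\subsection{Two consequences of a degree bound}

\begin{lem}\label{lem:limit}
Let $K\triangleleft\pi$. Suppose that each $X_t$ carries a fibration whose general
fiber $F_t$ has bounded degree and satisfies $\Delta(F_t)\subset K$. Then
$n-\dim F_t\ge\gamma d(X_0,K)$ for all $t$ near $0$.
\end{lem}

\begin{proof}
Suppose that $\dim F_{t_i}=k>0$ along a sequence $t_i\to0$. We must show that
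$k\le n-\gamma d(X_0,K)$. Let $p:\widetilde\sX/K\to\sX$ be the covering map. Give
its source the K\"ahler metric pulled back from $\bP^M\times\bD$, and take a very
general point $x\in p^{-1}(X_0)$.

The general fibers in $X_{t_i}$ lift isomorphically, and their lifts fill a dense
subset of $p^{-1}(X_{t_i})$. Choose lifts $Z_i$ through points $x_i\to x$. Their
volumes are bounded. By Bishop's compactness theorem \cite{Bis64}, a subsequence
converges to a closed analytic subset $Z\subset p^{-1}(X_0)$ that contains $x$
and has pure dimension $k$ and finite volume.

Since $X_0$ is compact, Lelong's inequality gives $\varepsilon,v>0$ such that $Z$
has volume at least $v$ in every $\varepsilon$-ball centered on $Z$. Hence $Z$
contains no infinite $2\varepsilon$-separated set. It is therefore bounded in the
complete manifold $p^{-1}(X_0)$, and so it is compact. We conclude by
\S\ref{sec:notation}\ref{item:facts}.
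\end{proof}

We say that two projective submanifolds of fibers of $f$ have the same
\emph{topological type} if some orientation-preserving homeomorphism between them
commutes, up to homotopy, with their inclusions into $\sX$.

\begin{lem}\label{lem:types}
For each $C$, the projective submanifolds $F\subset X_t$ with $|t|\le1/2$ and
$\deg F\le C$ have finitely many topological types.
\end{lem}

\begin{proof}
The submanifolds of $\bP^M$ of degree at most $C$ have finitely many Hilbert
polynomials. So they are parametrized by a Zariski open subset $\mathcal H^\circ$
of a projective Hilbert scheme $\mathcal H$ \cite{Gro61}. The pairs $(Z,t)$ with
$Z\subset X_t$ form a closed analytic subset of $\mathcal H\times\bD$. Only
finitely many of its irreducible components meet the compact set
$\{|t|\le1/2\}$. In each of them, the condition $Z\in\mathcal H^\circ$ defines a
Zariski open, hence path connected, subset. Along a path in that subset the
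universal family is topologically trivial, by Ehresmann's theorem.
\end{proof}

\subsection{Semisimple monodromy}
We recall two results on varieties of general type. The first is due to Zuo
\cite{Zuo96}; we use it in the form proved by Campana, Claudon and Eyssidieux.

\begin{thm}[{\cite[Th\'eor\`eme 1]{CCE15}}]\label{thm:Zuo}
Let $X$ be a projective manifold and $S$ a connected semisimple complex algebraic
group. If $\sigma:\pi_1(X)\to S$ has torsion-free and Zariski dense image, then
the base of the $\Gamma$-reduction of $(X,\ker\sigma)$ is of general type
\textup{(}or a point\textup{)}.
\end{thm}

\begin{thm}[\cite{HM06,Tak06,Tsu07}]\label{thm:pluri}
For each $n$ there is an integer $r\ge1$ such that $|rK_Y|$ defines a birational
map onto its image for every projective manifold $Y$ of general type with
$\dim Y\le n$.
\end{thm}

We need Theorem \ref{thm:pluri} only for varieties carrying a big linear
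representation, where such bounds go back to Koll\'ar \cite{Kol93,Kol95}.

\begin{proposition}\label{prop:semisimple}
Let $\sigma:\pi\to S$ be as in Theorem \ref{thm:Zuo}. The general fiber $F_t$ of
the $\Gamma$-reduction of $(X_t,\ker\sigma)$ has bounded degree, and
$\Delta(F_t)\subset\ker\sigma$.
\end{proposition}

\begin{proof}
The group $\sigma(\Delta(F_t))$ is finite and torsion-free, hence trivial.

By Serre's theorem for the projective morphism $f$, there is an $a\ge1$ such that
$T_{X_t}(a)$ is globally generated for all $|t|\le1/2$. Let
$s:X_t\dashrightarrow Y$ be the $\Gamma$-reduction, and put $m:=\dim Y$. If $m=0$,
then $\deg F_t=\deg X_0$. Otherwise, take a general point $x\in X_t$, and let
$F_t$ be the fiber through it. By Theorems \ref{thm:Zuo} and \ref{thm:pluri},
there are $\omega_1,\dots,\omega_m\in H^0(Y,rK_Y)$ having $s(x)$ as an isolated
common zero. Choose $v_1,\dots,v_m\in H^0(X_t,T_{X_t}(a))$ whose values at $x$
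have linearly independent images under $ds$.

The map $s$ is defined outside a subset of codimension at least two, so
$s^*\omega_j$ extends to a global section of $(\Omega^m_{X_t})^{\otimes r}$. Set
\[
p_j:=\bigl\langle s^*\omega_j,\,(v_1\wedge\dots\wedge v_m)^{\otimes r}\bigr\rangle
\in H^0\bigl(X_t,\mathcal O(amr)\bigr).
\]
Near $x$, the common zero locus of $p_1,\dots,p_m$ is $F_t$. Thus $F_t$ is an
irreducible component of that locus, and B\'ezout's inequality gives
\[
\deg F_t\le(amr)^m\deg X_t\le(anr)^n\deg X_0.\qedhere
\]
\end{proof}

\subsection{Abelian monodromy on the fibers}
Let $F\subset\bP^M$ be a projective manifold, and let $\Lambda$ be a free abelian
quotient of $\pi_1(F)$. Define
\[
\beta(F,\Lambda):=\min_{e}\ \max_{I}\
\Bigl|\int_F e_I\wedge h^{\dim F-|I|/2}\Bigr|.
\]
Here $e=(e_1,\dots,e_q)$ runs over the bases of
$H^1(\Lambda,\bZ)\subset H^1(F,\bZ)$, the set $I\subset\{1,\dots,q\}$ has even
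cardinality at most $2\dim F$, and $e_I:=\bigwedge_{i\in I}e_i$. This number
depends only on the oriented topological manifold $F$, the class $h|_F$, and the
quotient $\pi_1(F)\to\Lambda$.

\begin{proposition}\label{prop:abelian}
Let $X\subset\bP^M$ be a projective manifold, and let $K'\subset K$ be normal
subgroups of $\pi_1(X)$. Denote by $F'$ and $F$ the general fibers of the
corresponding $\Gamma$-reductions. Assume that the image $\Lambda$ of $\Delta(F)$
in $\pi_1(X)/K'$ is free abelian, and that $H^1(\Lambda,\bQ)$ is a Hodge
substructure of $H^1(F,\bQ)$. Then
\[
\Delta(F')\subset K'\qquad\text{and}\qquad\deg F'\le\beta(F,\Lambda).
\]
Moreover, $\dim F'<\dim F$ if $\Lambda\ne0$.
\end{proposition}

\begin{proof}
Take $F$ through a very general point $x\in X$. By assumption, the kernel of
$H_1(F,\bZ)/\mathrm{torsion}\to\Lambda$ is the lattice of an abelian subvariety of
$\mathrm{Alb}(F)$. Dividing by it, we get a morphism $\alpha:F\to A$ to an abelian
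variety, which induces the surjection $\pi_1(F)\to\Lambda=\pi_1(A)$. Move $x$
inside $F$, keeping it very general in $X$, so that it lies on a general, smooth
fiber of $\alpha$. Let $Z$ be the component of that fiber through $x$, and take
$F'$ through $x$.

We claim that $F'=Z$. Since $\pi_1(Z)$ has trivial image in $\Lambda$, Theorem
\ref{thm:CK} gives $Z\subset F'$. Conversely, we have $F'\subset F$, and the image
of $\pi_1(F')$ in $\Lambda$ is finite, hence trivial. This shows that
$\Delta(F')\subset K'$. It also shows that $\alpha|_{F'}$ lifts to the universal
cover of $A$, and is therefore constant. So $F'=Z$. If $\Lambda\neq0$, then
$\alpha$ is not constant, and $\dim F'<\dim F$.

Put $m:=\dim\alpha(F)$, and let $e$ be any basis of
$H^1(A,\bZ)=H^1(\Lambda,\bZ)$. The $e_I$ with $|I|=2m$ form a basis of
$H^{2m}(A,\bZ)$, and the homology class of $\alpha(F)$ is nonzero. So
$\int_{\alpha(F)}e_I$ is a nonzero integer for some such $I$. Integration along
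the fibers of $\alpha$ yields
\[
\Bigl|\int_F e_I\wedge h^{\dim F-m}\Bigr|
=\Bigl|\int_{\alpha(F)}e_I\Bigr|\cdot\deg\alpha^{-1}(\alpha(x))\ \ge\ \deg F'.
\qedhere
\]
\end{proof}

\section{Semicontinuity of the $\Gamma$-dimension: reductive case}

We now prove Theorem \ref{B}(i). This section is not needed for Theorem \ref{A}.

\begin{thm}\label{thm:reductive}
Let $f:\sX\to\bD$ be a smooth projective family, and let $H$ be the common kernel
of the reductive representations $\pi\to\GL_N(\bC)$. Then
$t\mapsto\gamma d(X_t,H)$ is lower semicontinuous.
\end{thm}

\begin{proof}
The group $H$ is also the common kernel of the irreducible representations of
rank at most $N$. These are parametrized by finitely many irreducible varieties.
Killing a given element of the countable group $\pi$ is a Zariski closed
condition, so a very general member of each variety has the smallest kernel in
that variety. Let $\varrho$ be the direct sum of one such member from each
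variety. Then $\ker\varrho=H$, and the Zariski closure $G$ of $\varrho(\pi)$ is
reductive.

Let $T$ be the connected center of $G^0$. By Selberg's lemma, there is a normal
subgroup $\pi'\supset H$ of finite index in $\pi$ which maps into $G^0$ and has
torsion-free images in $G^0$ and $G^0/T$. Let $\sX'\to\sX$ be the corresponding
cover, and set $K:=\ker[\pi'\to G^0/T]$. The finite group $\Phi:=\pi/\pi'$ acts by
conjugation on $T$, and hence on the rational cocharacter space
$W:=\Hom(\mathbb G_m,T)\otimes\bQ\subset\mathrm{Lie}\,T$. Put
$V:=\Hom(\pi',W)^\Phi$.

\begin{claim}\label{claim}
An element $g\in K$ lies in $H$ if and only if $c(g)=0$ for all $c\in V$.
\end{claim}

\begin{proof}
Let $g\in H$ and $c\in V$. Since $\Phi$ is finite, $H^1(\pi,W)=V$, so $c$ extends
to a cocycle on $\pi$. For $z\in\bC$, the formula
$\varrho_z(u):=\exp(zc(u))\varrho(u)$ defines a representation $\pi\to G$. On each
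irreducible $G^0$-summand, $\varrho_z|_{\pi'}$ is the twist of $\varrho|_{\pi'}$ by
a character. Hence $\varrho_z$ is semisimple on $\pi'$, and so on $\pi$. As it
takes values in $G$, it is a sum of representations of rank at most $N$.
Therefore it kills $g$. Thus $\exp(zc(g))=1$ for all $z$, and $c(g)=0$.

Now let $g\in K\setminus H$, so that $\varrho(g)\in T$ has infinite order. Let $k$
be the degree of the isogeny $T\to G^0/[G^0,G^0]$. The $k$-th power map of $T$
factors through this isogeny, and so extends to a $G$-equivariant homomorphism
$G^0\to T$. The composite $\pi'\to T(\bC)\otimes_\bZ\bQ$ is $\Phi$-equivariant and
does not kill $g$. Its target is $W\otimes_\bQ(\bC^*\otimes_\bZ\bQ)$, a direct sum
of copies of $W$. Projection to a suitable copy gives $c\in V$ with $c(g)\ne0$.
\end{proof}

Let $F_t$ be the general fiber of the $\Gamma$-reduction of $(X'_t,K)$. By
Proposition \ref{prop:semisimple}, it has bounded degree, and
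$\Lambda:=\varrho(\Delta(F_t))$ lies in $T$. So $\Lambda$ is free abelian. Since
$\Phi$ acts holomorphically on $X'_t$, the space
$V=(H^1(X'_t,\bQ)\otimes W)^\Phi$ is a Hodge structure, where $W$ is given type
$(0,0)$. The map
\[
V\otimes W^*\to H^1(F_t,\bQ),\qquad c\otimes\ell\mapsto(\ell\circ c)|_{F_t},
\]
is a morphism of Hodge structures. By Claim \ref{claim}, the classes in its image
factor through $\Lambda$ and separate the elements of $\Lambda$. So its image is
$H^1(\Lambda,\bQ)$, which is therefore a Hodge substructure.

Apply Proposition \ref{prop:abelian} to $H\subset K$. The general fiber $F'_t$ of
the $\Gamma$-reduction of $(X'_t,H)$ satisfies $\Delta(F'_t)\subset H$ and
$\deg F'_t\le\beta(F_t,\Lambda)$. The last number depends only on the topological
type of $F_t$ in $\sX'$, so it is bounded by Lemma \ref{lem:types}. Lemma
\ref{lem:limit} now gives
\[
\gamma d(X_t,H)=n-\dim F'_t\ge\gamma d(X'_0,H)=\gamma d(X_0,H)
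\]
for $t$ near $0$.
\end{proof}

\begin{rem}\label{rem:example}
One cannot replace $H$ by the kernel of an arbitrary reductive representation.
Consider the principally polarized abelian surfaces
\[
X_t=\bC^2/\langle(1,0),(0,1),(i,t),(t,i)\rangle,\qquad t\in\bD.
\]
Let $\varrho$ be the character sending the last generator to $2$ and the others
to $1$. It fails to be big exactly when its kernel contains the lattice of an
elliptic curve in $X_t$. The only complex line in the real span of the kernel is
$\bC\cdot(1,\mathrm{Im}\,t)$. The vector $a(1,0)+b(0,1)+c(i,t)$ lies on this line if
and only if $b+c\,\mathrm{Re}\,t=a\,\mathrm{Im}\,t$. So $\varrho$ is big on $X_t$
exactly when $t\notin\bQ(i)$. Thus a given big representation need not stay big,
which settles a point left open in \cite[\S 6]{DMW24}.
\end{rem}

\section{Semicontinuity of the $\Gamma$-dimension: linear case}

In this section we prove Theorems \ref{A} and \ref{B}(ii). In view of Remark
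\ref{rem:example}, we use all of $H^1(\Delta(F),\bQ)$, and not only the part seen
by $\varrho$.

\subsection{The Hodge structure of the fiber group}

\begin{thm}[{\cite[4.2.6 and 4.2.8]{Del71}}]\label{thm:Deligne}
Let $F$ be a fiber of a smooth projective morphism onto a smooth connected
algebraic variety $Y^\circ$. The monodromy representation of $\pi_1(Y^\circ)$ on
$H^1(F,\bQ)$ is semisimple, and the center of its endomorphism algebra has Hodge
type $(0,0)$. In particular, its isotypic components are Hodge substructures.
\end{thm}

\begin{proposition}\label{prop:Hodge}
If $F$ is a general fiber of a fibration $s:X\dashrightarrow Y$, then
$H^1(\Delta(F),\bQ)$ is a Hodge substructure of $H^1(F,\bQ)$.
\end{proposition}

\begin{proof}
After shrinking $Y^\circ$, choose a closed subvariety $\Sigma\subset X^\circ$ that
is finite \'etale of some degree $d\ge1$ over $Y^\circ$. The group
$P:=\pi_1(X^\circ)$ surjects onto $\pi_1(Y^\circ)$, and so acts on
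$L:=H_1(F,\bQ)$. Let $Q$ be the kernel of $P\to\pi_1(X)$. It is generated by
\emph{meridians}: loops freely homotopic to the boundary of a small disk
transverse to a divisorial component of $X\setminus X^\circ$ at a general point.
Since $Q$ is normal, $H^1(F,\bQ)^Q$ is a sum of isotypic components. By Theorem
\ref{thm:Deligne}, it suffices to show that
\begin{equation}\label{eq:invariants}
H^1(\Delta(F),\bQ)=H^1(F,\bQ)^Q.
\end{equation}
The surjection $L\to H_1(\Delta(F),\bQ)$ is $P$-equivariant, where $P$ acts on the
target by conjugation in $\pi_1(X)$. This gives the inclusion $\subset$.

For the converse, let $\mathcal A\to X^\circ$ be the abelian scheme whose fiber at
$x$ is the Albanese variety of the fiber of $s$ through $x$. The zero-cycle
$d\,[x]-[\Sigma_{s(x)}]$ has degree zero, so it defines an algebraic section $\nu$
of $\mathcal A$. Continuing a local logarithm of $\nu$ along loops gives a cocycle
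$c:P\to L$. On $F$, the section $\nu$ is $d$ times the Albanese map, up to a
translation. Hence
\begin{equation}\label{eq:fiber}
c(g)=d\,[g]\qquad\text{for all }g\in\pi_1(F).
\end{equation}

Let $\mu$ be a meridian. We may take its disk inside a smooth algebraic curve $B$
that meets $X\setminus X^\circ$ in a single point $b$. The section $\nu$ extends to
the N\'eron model of $\mathcal A|_{B\setminus\{b\}}$, which is a smooth commutative
group scheme of finite type over $B$ \cite[Chapter 1]{BLR90}. Some positive
multiple of $\nu$ passes through the identity component of the fiber over $b$.
The fiberwise exponential map is a local biholomorphism whose image contains that
component. So this multiple has a single-valued logarithm near $b$. In other
words, $c$ restricts to a coboundary on $\langle\mu\rangle$, that is,
$c(\mu)\in(\mu-1)L$.

Let $\bar c:P\to L_Q$ be the induced cocycle with values in the coinvariants. Its
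restriction to $Q$ is a homomorphism that kills every meridian, so $\bar c|_Q=0$.
If $g\in\pi_1(F)$ becomes trivial in $\pi_1(X)$, then \eqref{eq:fiber} shows that
$[g]=0$ in $L_Q$. Thus every class in $H^1(F,\bQ)^Q=(L_Q)^*$ factors through
$\Delta(F)$. This proves \eqref{eq:invariants}.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}(ii)}

\begin{thm}\label{thm:linear}
Let $f:\sX\to\bD$ be a smooth projective family, and let
$\varrho:\pi\to\GL_N(\bC)$ be any representation. Then
\begin{equation}\label{eq:main}
\gamma d(X_t)\ge\gamma d(X_0,\ker\varrho)\qquad\text{for all $t$ near $0$.}
\end{equation}
Consequently:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\ker\varrho$ is finite, then $t\mapsto\gamma d(X_t)$ is lower
semicontinuous;
\item if $\varrho$ is big on $X_0$, then $X_t$ has big fundamental group for all
$t$ near $0$.
\end{enumerate}
\end{thm}

\begin{proof}
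Let $G$ be the Zariski closure of $\varrho(\pi)$, with radical $R$ and unipotent
radical $U$. We may replace $\sX$ by a finite \'etale cover. By Selberg's lemma,
we may thus assume that $G$ is connected, and that $\pi$ has torsion-free images
in $G/U$ and $G/R$. Let $\sigma:\pi\to G/R$ be the induced representation.

For each $t$ with $|t|\le1/2$, we define normal subgroups $K_j$ of $\pi$,
starting from $K_0:=\ker\sigma$. Given $K_j$, let $F_j$ be the general fiber of
the $\Gamma$-reduction of $(X_t,K_j)$, and set
\[
\Delta_j:=\Delta(F_j),\qquad
K_{j+1}:=\ker\bigl[\Delta_j\to H_1(\Delta_j,\bQ)\bigr],\qquad
\Lambda_j:=\Delta_j/K_{j+1}.
\]
The subgroup $K_{j+1}$ is characteristic in $\Delta_j$, hence normal in $\pi$. The
group $\Lambda_j$ is free abelian. By Proposition \ref{prop:Hodge},
$H^1(\Lambda_j,\bQ)=H^1(\Delta_j,\bQ)$ is a Hodge substructure of $H^1(F_j,\bQ)$.

\begin{claim}\label{claim:tower}
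For each $j$, we have $\Delta_j\subset K_j$, and $\deg F_j$ is bounded
independently of $t$. Moreover, $\dim F_{j+1}<\dim F_j$ if $\Lambda_j\ne0$.
\end{claim}

\begin{proof}
For $j=0$, the first sentence is Proposition \ref{prop:semisimple}. Assume that it
holds for $j$. Then $K_{j+1}\subset\Delta_j\subset K_j$, so Proposition
\ref{prop:abelian} applies. It gives the assertion on dimensions, the inclusion
$\Delta_{j+1}\subset K_{j+1}$, and the inequality
$\deg F_{j+1}\le\beta(F_j,\Lambda_j)$. The quotient $\Lambda_j$ is determined by the
homomorphism $\pi_1(F_j)\to\pi$. So $\beta(F_j,\Lambda_j)$ depends only on the
topological type of $F_j$, and takes finitely many values by Lemma
\ref{lem:types}.
\end{proof}

The dimension cannot drop more than $n$ times in succession. Hence, for each $t$,
there is an index $j=j(t)\le n$ with $\Lambda_j=0$. This means that $\Delta_j$ has
no quotient isomorphic to $\bZ$.

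Since $\Delta_j\subset K_0$, we have $\varrho(\Delta_j)\subset R$. The image of
$\Delta_j$ in the torus $R/U$ is finitely generated and torsion-free, so it is
trivial. Thus $\varrho(\Delta_j)\subset U$ is a finitely generated torsion-free
nilpotent group. A nontrivial group of this kind surjects onto $\bZ$. Therefore
$\Delta_j\subset\ker\varrho$.

By Claim \ref{claim:tower}, the fibers $F_{j(t)}\subset X_t$ have bounded degree,
so Lemma \ref{lem:limit} applies with $K=\ker\varrho$. For $t$ near $0$, it gives
\[
\gamma d(X_t)\ \ge\ \gamma d(X_t,K_{j(t)})\ =\ n-\dim F_{j(t)}\ \ge\
\gamma d(X_0,\ker\varrho).
\]
This is \eqref{eq:main}. Its right-hand side equals $\gamma d(X_0)$ in case (i),
and equals $n$ in case (ii). Both assertions follow.
\end{proof}

\end{document}
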